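\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\scA}{\mathcal{A}}
\newcommand{\scL}{\mathcal{L}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\scR}{\mathcal{R}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\corank}{\operatorname{corank}}
\newcommand{\ii}{\sqrt{-1}}
\title{Resonant points on a cubic and local system cohomology of line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

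\begin{abstract}
We prove that if the resonant points of a rank one local system on a line
arrangement lie on a cubic, then its first Betti number is the smallest among
all arrangements with the same intersection lattice. Hence the lattice
determines this number when there are at most nine resonant points, and when
they lie on three lines of the arrangement. We also prove that components of
the characteristic variety coming from pencils of genus at most one are
combinatorial.

\noindent
{\bf MSC-class}: 32S22 (Primary) 14J26, 14J27, 52C35 (Secondary)
\end{abstract}

\section{Introduction}

Let $\scA$ be an arrangement of lines in the complex projective plane, with
complement $\sfM(\scA)$. A rank one local system $\scL_t$ on $\sfM(\scA)$ is
given by its monodromies $t=(t_H)_{H\in\scA}$, where $\prod t_H=1$. Put
$$
b(\scA,t)=\dim H^1(\sfM(\scA),\scL_t),\qquad
V(\scA)=\{t\mid b(\scA,t)\neq0\}.
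$$
The set $V(\scA)$ is the characteristic variety.

For $t$ near $1$ the Aomoto complex computes $b(\scA,t)$ \cite{esv}. This
fails on the translated components of $V(\scA)$ discovered by Suciu
\cite{suc}. Yoshinaga \cite{yos} asked whether local system cohomology can
nevertheless be recovered from the Aomoto complex. He showed that for a real
arrangement it can, provided the complex is written in a basis indexed by
chambers. That basis is not part of the intersection lattice. Without it, the
question becomes the following well known problem: does the lattice determine
$b(\scA,t)$?

The answer is positive when the multiple points lie on two lines of $\scA$,
because the Aomoto complex then suffices \cite{nr,dinh}. This method stops at
three lines, which already cover the multiple points of Suciu's example.
Papadima and Suciu \cite{ps} gave a positive answer for constant $t$ and
arrangements with only double and triple points. Xie, Yu and Zheng \cite{xyz}
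recently proved that $b(\scA,t)=0$ for constant $t$ of order at least six, if
$\scA$ is not a pencil. In general $b(\scA,t)$ is a sum of two terms. The
first is a superabundance of linear systems \cite{ev,lib}. The second is the
corank of a twisted intersection matrix, introduced by Artal \cite{art}. The
linking invariants which fill this matrix are known not to be combinatorial
\cite{afg,gv}.

Our aim is to control both terms under a condition which involves neither the
number of lines, nor the multiplicities, nor the order of $t$. We prove that
if the resonant points of $t$ lie on a cubic curve, then
$$
b(\scA',t)\geq b(\scA,t)
$$
for every arrangement $\scA'$ with the same lattice. In particular $b(\scA,t)$
is combinatorial for \emph{all} $t$ when the multiple points lie on three lines
of $\scA$. We also prove that a positive dimensional component of $V(\scA)$ is
contained in $V(\scA')$ whenever its pencil has genus at most one. This
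statement is false for arrangements of curves (Remark \ref{rem:curves}).

We do not settle the general problem. The results show that in a
counterexample, the arrangement with the larger Betti number has at least ten
resonant points, which lie on no cubic.

In \S\ref{sec:pre} we describe the two terms of $b(\scA,t)$. The twisted
intersection matrix is studied in \S\ref{sec:inner}. The main theorem is stated
and proved in \S\ref{sec:main}. It relies on a restriction which straight
lines impose on the fibres of a rational elliptic surface, and this is proved
in the appendix, \S\ref{sec:app}.

\section{Preliminary}
\label{sec:pre}

\subsection{Basic constructions}

Two arrangements are \emph{equivalent} if they are indexed by the same set and
the same triples of lines are concurrent. Throughout, $\scA'$ is equivalent to
$\scA$, and a prime marks objects attached to $\scA'$. We assume $t\neq1$. The
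\emph{support} of $t$ is $\scR=\{H\in\scA\mid t_H\neq1\}$. For a point $p$ put
$t_p=\prod_{H\ni p}t_H$. A point is \emph{multiple} if it lies on at least
three lines of $\scA$.

\begin{definition}
A multiple point $p$ is \emph{resonant} if it lies on a line of $\scR$ and
$t_p=1$. A line $H\in\scA\setminus\scR$ is \emph{inner} if it meets the lines
of $\scR$ only in resonant points. The number of these points is denoted by
$k(H)$. Two inner lines are \emph{adjacent} if their common point lies on no
line of $\scR$.
\end{definition}

Let $X$ be the blow-up of $\bP^2$ at the multiple points lying on lines of
$\scR$. We write $E_p$ for the exceptional curves and $\eta$ for the class of a
general line, and identify lines with their strict transforms. Let
$C\subset X$ be the union of the lines of $\scR$ and of the curves $E_p$ with
$t_p\neq1$. It is a normal crossing divisor, and $\scL_t$ extends to
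$X\setminus C$. An inner line is disjoint from $C$ and satisfies $H^2=1-k(H)$.

We identify $\operatorname{Pic}X$ with $\operatorname{Pic}X'$. This preserves
the intersection form, the canonical class $K$, and the classes of the lines
and of the $E_p$. The Riemann--Roch theorem gives
\begin{equation}
\label{eq:rr}
D\cdot\eta\geq0\ \mbox{ and }\ D^2\geq K\cdot D
\quad\Longrightarrow\quad h^0(X',D)\geq1 .
\end{equation}

\subsection{Classical results}

Each set $\{t\mid b(\scA,t)\geq j\}$ is a finite union of torsion translates
of subtori \cite{ara,bw}. Consider the smallest torsion translate of a subtorus
containing a given $t$. Its torsion points are Zariski dense. A general one has
the same support, the same resonant points and the same values of $b(\scA,-)$
and $b(\scA',-)$ as $t$. So \emph{we assume from now on that $t$ has finite
order}. In particular $\scL_t$ is unitary.

Let $W$ be a positive dimensional component of $V(\scA)$. By \cite{ara,acm}
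there is a surjective morphism $f:\sfM(\scA)\to U$ with connected general
fibre, where $U$ is $\bP^1$ minus at least two points, with the following
property. Give $U$ the orbifold structure defined by the multiple fibres of
$f$. Then $W$ is the pull-back of a connected component of the character group
of $\pi_1^{\mathrm{orb}}(U)$ on which $H^1$ does not vanish. A general
character in this component has nontrivial local monodromy at three or more
points of $\bP^1$, including all the punctures. The \emph{genus} of $W$ is the
geometric genus of the general fibre of $f$.

\subsection{The two terms of the Betti number}

Write the monodromy around a component $D$ of $C$ as
$\exp(2\pi\ii\delta_D)$ with $0<\delta_D<1$, and put $\Delta=\sum\delta_DD$.
The class of $\Delta$ is integral, since
$$
\Delta\equiv\Bigl(\sum_{H\in\scR}\delta_H\Bigr)\eta-
\sum_p\Bigl\lfloor\sum_{p\in H\in\scR}\delta_H\Bigr\rfloor E_p .
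$$
Let $S$ be the minimal resolution of the cyclic cover of $X$ defined by $t$.
Let $G$ be its Galois group, and $\chi$ the faithful character of $G$
corresponding to $\scL_t$. By the Hodge decomposition and the eigensheaf
decomposition of a cyclic cover \cite[\S3]{ev},
\begin{equation}
\label{eq:q}
q:=\dim H^1(S,\bC)_\chi=h^1(X,K+\Delta)+h^1(X,K+C-\Delta).
\end{equation}
Both line bundles have $h^2=0$, and their Euler characteristics are the same
on $X$ and $X'$. Hence $q'\geq q$ follows if each of them has at least as many
sections on $X'$ as on $X$. Replacing $t$ by $t^{-1}$ exchanges the two.

The local system is trivial on each inner line $H\subset X$. Choose a flat
section $s_H$ of norm one over it. Define a Hermitian matrix $Q$, indexed by
the inner lines, by
$$
Q_{HL}=\left\{
\begin{array}{ll}
1-k(H)&\mbox{if }H=L,\\
(s_H/s_L)(H\cap L)&\mbox{if $H$ and $L$ are adjacent},\\
0&\mbox{otherwise}.
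\end{array}\right.
$$
The next formula is a version of the one in \cite{art}.

\begin{proposition}
\label{prop:sum}
$Q$ is negative semidefinite, and $b(\scA,t)=q+\corank Q$.
\end{proposition}

\begin{proof}
Let $Z\subset S$ be the preimage of the union of all lines of $\scA$, with
components $Z_i$. Take the $\chi$-part of the exact sequence
$$
0\to H^1(S)\to H^1(S\setminus Z)\to\bigoplus\nolimits_i\bC[Z_i]\to H^2(S).
$$
Since $\chi$ is faithful, only the free $G$-orbits of components contribute to
the third term. These are exactly the preimages of the inner lines. Indeed, any
other line or curve $E_p$ lies in $C$ or meets it transversally, and each curve
of the resolution is preserved by the stabilizer of its singular point. The
resulting classes in $H^2(S)_\chi$ have Hermitian intersection matrix $|G|Q$,
up to transposition. They are of type $(1,1)$ and orthogonal to an invariant
ample class. So the form is negative definite on their span, and the relations
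among them form a space of dimension $\corank Q$.
\end{proof}

\begin{definition}
A \emph{supporting pencil} is a morphism $\varphi:X\to\bP^1$ with connected
fibres, together with distinct fibres $F_1,\dots,F_s$, $s\geq3$, and numbers
$\gamma_j\in\bQ\setminus\bZ$ with $\sum\gamma_j\in\bZ$, such that
$$
\Delta=\sum\nolimits_j\{\gamma_jF_j\}
\qquad\mbox{and}\qquad\operatorname{Supp}F_1\subset C .
$$
Here $\{\ \}$ is the fractional part. We call $F_1,\dots,F_s$ the
\emph{special} fibres.
\end{definition}

Thus a component of multiplicity $\mu$ in $F_j$ belongs to $C$ if and only if
$\mu\gamma_j\notin\bZ$. The following lemma combines the classical Albanese
argument with the Hodge index theorem; compare \cite[\S3]{xyz}.

\begin{lemma}
\label{lem:pencil}
{\normalfont(i)} If $q\neq0$, then $C$ is negative definite or there is a
supporting pencil.

{\normalfont(ii)} If $t$ is a general torsion point of a positive dimensional
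component $W$, then $q\neq0$ and $f$ extends to a supporting pencil.
\end{lemma}

\begin{proof}
A curve of $S$ lying over $C$ is rational or is fixed pointwise by a nontrivial
element of $G$. So every holomorphic $1$-form on which $G$ acts by a faithful
character vanishes on these curves.

Suppose that $\psi:S\to B$ is an equivariant morphism onto a smooth curve, with
connected fibres and with $H^1(B)_\chi\neq0$. Then $\psi$ contracts the curves
over $C$, and so descends to a morphism $\varphi:X\to B/G=\bP^1$. The action on
$B$ is faithful, so $S$ is birational to $X\times_{\bP^1}B$. This gives
$\Delta=\sum\{\gamma_jF_j\}$, where the $F_j$ lie over the branch points of
$B\to\bP^1$. There are at least three of these, as $B$ has positive genus.

(i) Map $S$ to the quotient of its Albanese variety defined by the eigenforms
with faithful characters. The curves over $C$ are contracted. If the image is a
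surface, $C$ is negative definite. Otherwise the Stein factorization is a map
$\psi$ as above. By Zariski's lemma, $C$ is then negative definite or contains
a whole fibre of $\varphi$.

(ii) The character of $\pi_1^{\mathrm{orb}}(U)$ defines a cyclic cover
$B\to\bP^1$ with $s\geq3$ branch points, and $\dim H^1(B)_\chi=s-2$. The lift
of $f$ to $S$ is a morphism $\psi$, because $B$ has positive genus. The fibre
of $\varphi$ over a puncture consists of lines of $\scA$ and curves $E_p$,
whose multiplicities do not depend on $t$. For general $t$ the local monodromy
at the puncture has order larger than all of them, so this fibre lies in $C$.
\end{proof}

\section{Inner lines with few resonant points}
\label{sec:inner}

An inner line $H$ partitions $\scR$ into $k(H)$ \emph{blocks}, each consisting
of all lines of $\scR$ through one point. A block has at least two elements,
and the product of $t$ over it is $1$. Distinct blocks have at most one element
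in common. Two inner lines are adjacent if and only if they share no block.

Take a set of inner lines. The nonzero off-diagonal entries of the
corresponding submatrix of $Q$ can all be made equal to $1$ in each of the
following cases.
\begin{itemize}
\item[(N1)] The adjacency graph of the set is a forest.
\item[(N2)] We have $t_H=\tau^{m_H}$ for $H\in\scR$, where $\tau\in\bC^*$ and
the integers $m_H$ sum to zero on every block of every line of the set.
\end{itemize}
The first is clear. In the second, $\scL_t$ is pulled back from $\bC^*$ by
$\prod\alpha_H^{m_H}$, where $\alpha_H$ defines $H$. This function is constant
on each line of the set, with equal values on adjacent lines.

\begin{proposition}
\label{prop:two}
If some inner line has $k(H)\leq2$, then $\corank Q'=\corank Q$.
\end{proposition}

\begin{proof}
If $k(H)=1$, all lines of $\scR$ and all inner lines pass through one point,
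and $Q=0$. If $k(H)=2$, send $H$ to infinity. Then $\scR$ consists of lines
$x=a$, $a\in\Lambda$, and $y=a$, $a\in\Lambda^*$. Every other inner line is
the graph of an affine bijection $\Lambda\to\Lambda^*$. By (N1) we may assume
that there are at least two graphs. We take one of them to be $y=x$. The
bijections then generate a finite group $\Gamma$, which we may assume to be the
group of $n$-th roots of unity. If $0\in\Lambda$, no two graphs are adjacent,
and (N1) applies.

Let $0\notin\Lambda$. The monodromy around $x=a$ is constant on
$\Gamma$-orbits and inverse to the monodromy around $y=a$. So $\scL_t$ is
spanned by the branches of
$$
\prod_{a\in\Lambda/\Gamma}
\left(\frac{x^n-a^n}{y^n-a^n}\right)^{\lambda_a},
\qquad\mbox{where }\nu=n\sum\lambda_a\in\bZ .
$$
Choose the branch $1$ on each graph and the branch $(x/y)^\nu$ on $H$. Then the
entry of $Q$ for two distinct graphs is $1$, and the entry for $y=\zeta x$ and
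$H$ is $\zeta^\nu$. The lattice determines $\Gamma$ as a group of permutations
of $\Lambda$, and we can use the same $\lambda_a$ for $\scA'$. Any two faithful
characters of $\Gamma$ are Galois conjugate. Hence so are $Q$ and $Q'$.
\end{proof}

Let $Q_3$ be the principal submatrix of $Q$ given by the lines with $k(H)=3$.

\begin{theorem}
\label{thm:three}
$\corank Q_3'=\corank Q_3$.
\end{theorem}

\begin{proof}
We consider only inner lines with three blocks, and discard those adjacent to
no other such line. The blocks of the remaining ones have two or three
elements, so we may assume $6\leq|\scR|\leq9$. By (N1) we may assume that at
least three lines remain.

It is enough to show that the lattice determines $\scR$ up to projective
transformations and complex conjugation, whenever this is the case. Indeed
$\scR$ and the blocks determine the inner lines, and conjugation replaces $Q$
by $\overline Q$. We shall use the group law on a union of three lines. Its
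smooth points have coordinates in $\bC^*$, or in $\bC$ if the lines are
concurrent. Writing the group additively, three points, one on each line, are
collinear if and only if their coordinates sum to zero.

\emph{Case $|\scR|=8$ or $9$.} Suppose two inner lines share a block. The first
has another block with three elements. Two of these lie in one block of the
second line, so the lines share two points, which is absurd. Thus any two lines
are adjacent. Three of them arrange $\scR$ as a Latin square of order three,
possibly with one empty cell. So we can label $\scR$ by the triples
$(i,j,l)\in(\bZ/3)^3$ with sum zero, possibly omitting $(0,0,0)$, and the
coordinates satisfy $u_i+v_j+w_l=0$. Comparing $i=1$ with $i=2$ gives
$v_j-v_{j-1}=u_2-u_1$ for all $j$. This element therefore has order three, and
the group is $\bC^*$. After normalizing $u_1=v_0=0$, it determines all the
coordinates. So $\scR$ is determined up to conjugation.

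\emph{Case $|\scR|=7$.} Label $\scR$ so that two adjacent lines have blocks
$123|46|57$ and $145|26|37$. Then
$$
t_2=t_4=t_6^{-1}=a,\qquad t_3=t_5=t_7^{-1}=b,\qquad t_1=(ab)^{-1}.
$$
A further line having the block $123$ or $145$ is $123|47|56$ or $145|27|36$,
and forces $a=b$. If all further lines are of this kind, (N2) applies with
$m=(-2,1,1,1,1,-1,-1)$.

Any other block of size three meets each of the first six blocks in at most one
element, so it is $167$, $247$ or $356$. Both $167|25|34$ and $167|24|35$ force
$t_1=1$, and are excluded. By symmetry we are left with $247|16|35$. Let the
blocks of the first two lines have coordinates $0,\rho,\sigma$ and
$0,\rho^*,\sigma^*$. The third line gives
$$
\rho^*=\rho=\sigma+\sigma^*,\qquad\rho+\rho^*=0,\qquad\sigma=\sigma^*.
$$
Since $\rho\neq0$, the element $\sigma$ has order four. Again $\scR$ is
determined up to conjugation.

\emph{Case $|\scR|=6$.} Each inner line is a perfect matching of $\scR$. Two
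adjacent lines form a hexagon, on which $t$ alternates between $\tau$ and
$\tau^{-1}$. If $\tau\neq-1$, (N2) applies with $m_H=\pm1$. Let $\tau=-1$.

The outer automorphism of the symmetric group on six letters identifies the
fifteen matchings with the edges of a complete graph on six other vertices. Two
matchings are disjoint if and only if their edges meet. In that case the third
edge of the triangle is the matching by the long diagonals of the hexagon. Our
inner lines thus form a subgraph $\Gamma$, and we claim that
\begin{equation}
\label{eq:graph}
\corank Q_3=b_1(\Gamma).
\end{equation}

Let $H,L$ be adjacent, with hexagon $H_1,\dots,H_6$. The point
$H_i\cap H_{i+3}$ lies on no third line of $\scR$, since otherwise some block
would have three elements. The pencil of cubics spanned by $H_1H_3H_5$ and
$H_2H_4H_6$ has a member containing $H$ and $L$. Its third component passes
through the three points $H_i\cap H_{i+3}$. We may add this line to the
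arrangement as an inner line. Repeating this, we complete every connected
component of $\Gamma$ to a complete graph.

By Proposition \ref{prop:sum}, the negative of the enlarged matrix is the Gram
matrix of vectors $v_{ij}$ of square $2$. The three vectors of a triangle are
pairwise independent. They are dependent, because by (N2) their Gram matrix can
be normalized to have $-1$ off the diagonal. So the vectors of any spanning
tree of a component span all the vectors of that component. Let $1,\dots,c$ be
its vertices, and normalize $\langle v_{1j},v_{12}\rangle=1$ for $j\geq3$. Then
$v_{2j}$ is proportional to $v_{1j}-v_{12}$. It is orthogonal to $v_{1l}$ for
$l\neq2,j$, so $\langle v_{1l},v_{1j}\rangle=1$. Hence $v_{12},\dots,v_{1c}$
are independent, and the span has dimension $c-1$. This proves
(\ref{eq:graph}).
\end{proof}

\begin{example}
The icosidodecahedral arrangement consists of the six planes orthogonal to the
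five-fold axes of the icosahedron and the ten orthogonal to its three-fold
axes. Put $t_H=-1$ on the first six lines and $t_H=1$ on the others. The six
lines have only double points, so $q=0$. The other ten are inner, and $\Gamma$
is the complete graph on five vertices. Thus $b(\scA,t)=6$.
\end{example}

\section{Comparison of equivalent arrangements}
\label{sec:main}

\subsection{Main result}

\begin{theorem}
\label{thm:main}
Let $\scA$ and $\scA'$ be equivalent line arrangements.

{\normalfont(a)} Let $t$ be any character. Suppose that for some $d\geq1$ there
is a plane curve of degree $3d$, possibly reducible or non-reduced, with
multiplicity at least $d$ at every resonant point of $(\scA,t)$. Then
$b(\scA',t)\geq b(\scA,t)$.

{\normalfont(b)} Every positive dimensional component of $V(\scA)$ of genus at
most one is contained in $V(\scA')$.
\end{theorem}

\begin{corollary}
\label{cor:main}
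The intersection lattice and $t$ determine $b(\scA,t)$ in each of the following
cases.
\begin{itemize}
\item[{\normalfont(i)}] There are at most nine resonant points.
\item[{\normalfont(ii)}] There are numbers $\mu_H\geq0$, $H\in\scA$, with
$\sum_H\mu_H\leq3$ and $\sum_{H\ni p}\mu_H\geq1$ at every resonant point $p$.
This holds for all $t$ if three lines of $\scA$ contain all multiple points.
\item[{\normalfont(iii)}] $t_H=\exp(2\pi\ii\lambda_H)$ with $\lambda_H\geq0$
and $\sum\lambda_H\leq3$.
\item[{\normalfont(iv)}] At most seven lines have $t_H\neq1$.
\end{itemize}
\end{corollary}

\subsection{Proof}

We first treat pencils of small genus. The method is to cut a divisor on $X$
into components of $C$ and classes satisfying (\ref{eq:rr}), in the spirit of
Harbourne's work on anticanonical surfaces \cite{har}.

\begin{proposition}
\label{prop:genus}
If there is a supporting pencil whose general fibre has genus at most one, then
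$q'\geq q$.
\end{proposition}

\begin{proof}
The hypothesis also holds for $t^{-1}$. By (\ref{eq:q}) it suffices to prove
$h^0(X',K+\Delta)\geq h^0(X,K+\Delta)$. Let $F$ be the class of a fibre. In
genus zero $(K+\Delta)\cdot F=-2$, so there are no sections on $X$. Assume that
the genus is one and $h^0(X,K+\Delta)=a+1\geq1$.

Let $\pi:X\to X_0$ be the relatively minimal model. Then
$K_{X_0}\equiv-F/m$, where $m$ is the multiplicity of the unique multiple
fibre, or $m=1$ if there is none \cite[Ch.~V]{bhpv}. We call a component of a
fibre \emph{principal} if $\pi$ does not contract it. Factor $\pi$ into
blow-ups, and let $e_i$ be the total transforms of their exceptional curves.
Then $K_{X/X_0}=\sum e_i$. Each $e_i$ is effective on $X'$ by (\ref{eq:rr}).

Let $Z$ be a general member of $|K+\Delta|$. Since $Z\cdot F=0$, it is the sum
of a fixed vertical divisor and $a$ general fibres. The vertical divisor
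$Z-K_{X/X_0}-\Delta$ is numerically $-F/m$. By Zariski's lemma it equals
$\sum_cx_cF_c$, where $F_c$ is the fibre over $c\in\bP^1$ and
\begin{equation}
\label{eq:degree}
\sum\nolimits_cx_c=-1/m .
\end{equation}
Let $Z_c$, $K_c$, $\Delta_c$ be the parts of $Z$, $K_{X/X_0}$, $\Delta$ over
$c$. As $Z_c$ is integral,
$$
Z_c=K_c+\Delta_c+x_cF_c=K_c+\lceil x_cF_c\rceil .
$$
We claim that the class of every $Z_c$ is effective on $X'$.

Suppose $x_c\leq0$. Since $Z_c\geq0$, it is $\pi$-exceptional, and
$\pi_*\scO(Z_c)=\scO_{X_0}$. The divisor $x_cF_c$ is numerically trivial over
$X_0$, and its fractional part has normal crossing support. So relative
Kawamata--Viehweg vanishing gives $R^1\pi_*\scO(Z_c)=0$. Thus $\scO(Z_c)$ has
Euler characteristic $1$, and (\ref{eq:rr}) applies.

Suppose $x_c>0$ and some principal component of $F_c$ is not in $C$. We show
that $\Delta_c=0$. This is clear if $F_c$ is not special. If $F_c=F_j$, Theorem
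\ref{thm:star} shows that all its principal components have the same
multiplicity. So $\gamma_jF_j$ is the pull-back of an integral divisor on
$X_0$, and again $\Delta_c=0$. Now $Z_c$ is a sum of classes $e_i$ and of the
integral divisor $x_cF_c$, which satisfies (\ref{eq:rr}).

Finally suppose $x_c>0$ and all principal components of $F_c$ lie in $C$. Then
$Z_0=\pi_*Z_c$ contains each of them. Write $Z_c=\pi^*Z_0-\sum b_ie_i$ with
$b_i\in\bZ$. At the centre of the $i$-th blow-up, let $m_i$ be the multiplicity
of the strict transform of $Z_0$, and let $\mu_i$ be that of the push-forward
of $\Delta_c$. The formula for $Z_c$ gives $b_i\leq\mu_i-1$. The coefficients
of $\Delta$ are less than $1$, and at most two earlier exceptional curves pass
through the centre. Hence $\mu_i<m_i+2$, and $b_i\leq m_i$. Therefore
$$
Z_c=\widetilde Z_0+\sum(m_i-b_i)e_i ,
$$
where the strict transform $\widetilde Z_0$ is supported on $C$. This proves
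the claim.

It follows that $K+\Delta-aF$ is effective on $X'$. It remains to show that
$h^0(X',F)\geq2$ when $a\geq1$. Each of the $a$ general fibres has $x_c=1$.
Effectivity of $Z$ on principal components gives $x_c>-1$ for all $c$. By
(\ref{eq:degree}), at least two of the $x_c$ are negative. Choose one with
$F_c\neq F_1$. On a principal component the coefficient of $x_cF_c$ lies
strictly between $-1$ and $0$, so this component belongs to $C$. Now $F_c$ is a
sum of principal components and classes $e_i$. Hence $|F|$ has a member on $X'$
containing a component of $C'$ which does not occur in $F_1$. Since $F_1$ is
supported on $C$, it gives a second member. Thus $h^0(X',aF)\geq a+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(b) By Lemma \ref{lem:pencil}(ii) and Proposition \ref{prop:genus}, a general
torsion point of the component lies in the closed set $V(\scA')$.

(a) The given curve shows that $-dK$ is the sum of an effective divisor and an
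integral combination of the curves $E_p\subset C$. Therefore
\begin{equation}
\label{eq:nef}
K\cdot N\leq0\quad
\mbox{for every nef class $N$ orthogonal to all components of $C$.}
\end{equation}

We first show $q'\geq q$. We may assume $q\neq0$. If there is a supporting
pencil, then (\ref{eq:nef}) applied to a fibre shows that its genus is at most
one, and Proposition \ref{prop:genus} applies. Otherwise $C$ is negative
definite by Lemma \ref{lem:pencil}(i). Add to an ample class the nonnegative
combination of components of $C$ which makes it orthogonal to all of them. The
result $N$ is positive on every other curve. For $Z\in|K+\Delta|$ we have
$Z\cdot N=K\cdot N\leq0$, so $Z$ is supported on $C$. Thus
$h^0(X,K+\Delta)\leq1$, and if $Z$ exists it defines an effective divisor on
$X'$. The same holds for $K+C-\Delta$, and $q'\geq q$ follows.

Next we show $\corank Q'\geq\corank Q$. By Proposition \ref{prop:two} we may
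assume $k(H)\geq3$ for all inner lines. Let $Qv=0$ and put $N=\sum|v_H|H$. The
triangle inequality gives
$$
N\cdot H=(1-k(H))|v_H|+\sum_{L\text{ adjacent to }H}|v_L|\geq0
$$
for each inner line. So $N$ is nef, and it is disjoint from $C$. By
(\ref{eq:nef}),
$$
\sum\nolimits_H(k(H)-3)|v_H|=K\cdot N\leq0 .
$$
Hence $v$ is supported on lines with $k(H)=3$. Using Theorem \ref{thm:three}
and the semidefiniteness of $Q'$, we obtain
$$
\corank Q\leq\corank Q_3=\corank Q_3'\leq\corank Q' .
$$
Proposition \ref{prop:sum} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
In cases (i) and (ii) the hypothesis of Theorem \ref{thm:main}(a) holds for
both $\scA$ and $\scA'$. For (i), any nine points lie on a cubic. For (ii), we
may take the $\mu_H$ rational with sum $3$, and use a multiple of
$\sum\mu_HH$. In (iii) the sum of the $\lambda_H$ at a resonant point is a
positive integer, so (ii) applies. In (iv) we may assume that $t$ has finite
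order. The integers $\sum_{\scR}\delta_H$ and $\sum_{\scR}(1-\delta_H)$ add up
to at most seven. So one of these two systems of weights satisfies (ii).
\end{proof}

\begin{remark}
\label{rem:curves}
Theorem \ref{thm:main}(b) is special to lines. Artal's Zariski pair \cite{az}
consists of a smooth cubic and three inflectional tangents. The elliptic pencil
spanned by the cubic and the triangle contains a triple line, and so gives a
translated component, exactly when the three flexes are collinear. The triple
line is the central component of a fibre of type $IV^*$. The appendix excludes
this mechanism for lines.
\end{remark}

\section{Appendix: Elliptic pencils supported on lines}
\label{sec:app}

We keep the notation of Proposition \ref{prop:genus}. A fibre is \emph{starred}
if its Kodaira type on $X_0$ is $I_n^*$, $II^*$, $III^*$ or $IV^*$. In every
other fibre all principal components have the same multiplicity.

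\begin{theorem}
\label{thm:star}
In a supporting pencil of genus one, every principal component of a starred
special fibre belongs to $C$.
\end{theorem}

The components of $C$ have degree at most one with respect to $\eta$. We use
this in the following form. For a fibre $F_j$ and $a\geq0$, let $\sigma_j(a)$
be the sum of the positive coefficients of $aF_j-K_{X/X_0}$. Call $a$
\emph{allowed} for $F_j$ if all components with positive coefficient lie in
$C$.

\begin{lemma}
\label{lem:degree}
If $a_1,a_2$ are allowed for distinct fibres $F_1,F_2$, and $a_1+a_2=1/m$, then
$\sigma_1(a_1)+\sigma_2(a_2)\geq3$.
\end{lemma}

\begin{proof}
Intersect $a_1F_1+a_2F_2-K_{X/X_0}\equiv-K$ with $\eta$.
\end{proof}

At each blow-up, the new coefficient of $aF_j-K_{X/X_0}$ is the multiplicity of
the previous divisor at the centre, minus one. This gives the following bounds
for non-multiple fibres, whatever blow-ups occur in $\pi$.
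$$
\begin{array}{c|cccc|cc|cc}
\mbox{type}&I_n&II&III&IV&I_1&II&IV&I_0^*\\ \hline
a&1/2&1/2&1/2&1/2&2/3&2/3&1/3&1/3\\
\sigma(a)\leq&n/2&1/2&1&2&1&1&1&2
\end{array}
$$
Every $a$ is allowed for $F_1$. Consider a special fibre which is reduced on
$X_0$. Its principal components lie in $C$, so it is singular. For $a\leq1/2$
only principal components have positive coefficient, except that in type $IV$
the first exceptional curve over the triple point has coefficient $3a-1$. So
every $a\leq1/3$ is allowed, and every $a\leq1/2$ is allowed unless the type is
$IV$.

\begin{proof}[Proof of Theorem \ref{thm:star}]
Suppose that $F_3$ is starred and has a principal component outside $C$. Let
$F_2$ be a special fibre other than $F_1$ and $F_3$. We shall contradict Lemma
\ref{lem:degree}. The Euler numbers of the fibres of $X_0$ sum to $12$. A
starred fibre has Euler number at least $6$, with equality only for $I_0^*$.
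The components of $F_1$ are rational, so its Euler number is positive. Hence
$F_2$ is not starred.

Suppose $F_1$ is starred. Then $F_1$ and $F_3$ have type $I_0^*$, and all other
fibres of $X_0$ have smooth reduction. So $s=3$, the fibre $F_2$ is multiple,
and $m\gamma_2\in\bZ$. Also $\gamma_3\equiv1/2$ modulo $\bZ$. Since
$\sum\gamma_j\in\bZ$ and $\gamma_1\notin\bZ$, we get $m\geq3$. Then
$(a_1,a_2)=(1/m,0)$ gives a sum at most $2$.

So neither $F_1$ nor $F_2$ is starred. The root systems of distinct fibres are
orthogonal in the lattice $K_{X_0}^\perp/\bZ K_{X_0}$, which is of type $E_8$.
That of $F_3$ contains $D_4$, whose orthogonal complement is again $D_4$. The
system $D_4$ contains none of $A_4$, $A_1+A_3$, $A_2+A_2$, $A_1+A_2$. Thus a
type $I_n$ or ${}_mI_n$ among $F_1,F_2$ has $n\leq4$. Moreover, if one of the
two has type $IV$, the other is irreducible on $X_0$.

Let $m=1$. If $F_2$ has type $IV$, then $F_1$ has type $I_1$ or $II$, and
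$(a_1,a_2)=(2/3,1/3)$ gives a sum at most $2$. Otherwise take $a_1=a_2=1/2$.
By the table, $\sigma_j(1/2)$ is at most half the Euler number, and strictly
less for $II$ and $III$. The two Euler numbers sum to at most $6$. So the lemma
leaves only the pairs of types
$$
\{I_1,I_5\},\quad\{I_2,I_4\},\quad\{I_3,I_3\},\quad\{I_2,IV\}.
$$
These have exactly the four excluded root systems.

Let $m\geq2$. If $F_1$ is not multiple, $(a_1,a_2)=(1/m,0)$ gives a sum at most
$2$. If $F_1$ is multiple, then $F_2$ is reduced on $X_0$, and $(0,1/m)$ gives
a sum at most $2$. This choice is allowed unless $m=2$ and $F_2$ has type $IV$.
In that case $F_1$ has type ${}_2I_1$, and $(1/6,1/3)$ gives a sum at most
$1/3+1$.
\end{proof}

\begin{thebibliography}{BHPV}

\bibitem[A]{ara}
D. Arapura, Geometry of cohomology support loci for local systems I.
J. Algebraic Geom. {\bf 6} (1997).

\bibitem[Ar1]{az}
E. Artal Bartolo, Sur les couples de Zariski.
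J. Algebraic Geom. {\bf 3} (1994).

\bibitem[Ar2]{art}
E. Artal Bartolo, Topology of arrangements and position of singularities.
Ann. Fac. Sci. Toulouse Math. {\bf 23} (2014).

\bibitem[ACM]{acm}
E. Artal Bartolo, J. I. Cogolludo-Agust\'{\i}n, D. Matei,
Characteristic varieties of quasi-projective manifolds and orbifolds.
Geom. Topol. {\bf 17} (2013).

\bibitem[AFG]{afg}
E. Artal Bartolo, V. Florens, B. Guerville-Ball\'e,
A topological invariant of line arrangements. arXiv:1407.3387.

\bibitem[BHPV]{bhpv}
W. Barth, K. Hulek, C. Peters, A. Van de Ven,
Compact complex surfaces. Second edition, Springer, 2004.

\bibitem[BW]{bw}
N. Budur, B. Wang, Cohomology jump loci of quasi-projective varieties.
Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 48} (2015).

\bibitem[D]{dinh}
T. A. T. Dinh, Characteristic varieties for a class of line arrangements.
arXiv:0801.4593.

\bibitem[ESV]{esv}
H. Esnault, V. Schechtman, E. Viehweg,
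Cohomology of local systems on the complement of hyperplanes.
Invent. Math. {\bf 109} (1992).

\bibitem[EV]{ev}
H. Esnault, E. Viehweg, Lectures on vanishing theorems.
DMV Seminar {\bf 20}, Birkh\"auser, 1992.

\bibitem[GV]{gv}
B. Guerville-Ball\'e, J. Viu-Sos,
Configurations of points and topology of real line arrangements.
arXiv:1702.00922.

\bibitem[H]{har}
B. Harbourne, Anticanonical rational surfaces.
Trans. Amer. Math. Soc. {\bf 349} (1997).

\bibitem[L]{lib}
A. Libgober, Characteristic varieties of algebraic curves. arXiv:math/9801070.

\bibitem[NR]{nr}
S. Nazir, Z. Raza, Admissible local systems for a class of line arrangements.
Proc. Amer. Math. Soc. {\bf 137} (2009).

\bibitem[PS]{ps}
S. Papadima, A. Suciu, The Milnor fibration of a hyperplane arrangement: from
modular resonance to algebraic monodromy.
Proc. Lond. Math. Soc. {\bf 114} (2017).

\bibitem[S]{suc}
A. Suciu, Translated tori in the characteristic varieties of complex hyperplane
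arrangements. Topology Appl. {\bf 118} (2002).

\bibitem[XYZ]{xyz}
B. Xie, C. Yu, Z. Zheng,
Monodromy eigenvalues of Milnor fibers for line arrangements.
arXiv:2609.06416.

\bibitem[Y]{yos}
M. Yoshinaga, Chamber basis of the Orlik-Solomon algebra and Aomoto complex.
arXiv preprint, March 2007.

\end{thebibliography}
\end{document}
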